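\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}

\title[The lifespan for exterior Neumann problems in $2$D]
{The exact asymptotics of the lifespan for exterior Neumann problems of semilinear wave equations in $2$D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cubic semilinear wave equations outside a non-trapping obstacle in the plane, with the Neumann boundary condition and data of size $\ve$. Either the nonlinearity satisfies Agemi's sign condition and small solutions are global, or the lifespan is asymptotic to $C_*\exp(\tau_*\ve^{-2})$ for every nonzero profile of the data. Both constants are given by radiation fields. The upper bound holds for all obstacles and needs no symmetry or non-degeneracy.
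\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^2$ be a bounded open set with smooth boundary, possibly empty, such that $\Omega:=\R^2\setminus\overline{\mathcal O}$ is connected. We study the problem
\begin{equation}\label{P}
\begin{array}{ll}
(\pa_t^2-\Delta)u=G(\pa u), & (t,x)\in(0,\infty)\times\Omega,\\
\pa_\nu u=0, & (t,x)\in(0,\infty)\times\pa\Omega,\\
u(0,x)=\phi(x),\quad \pa_tu(0,x)=\psi(x), & x\in\Omega,
\end{array}
\end{equation}
where $\pa u=(\pa_tu,\nabla_xu)$ and $G$ is a real homogeneous cubic polynomial on $\R^3$. The data $(\phi,\psi)$ are called \emph{admissible} if they are smooth and compactly supported in $\overline\Omega$, and if every function $\pa_t^ju(0,\cdot)$, computed formally from the equation, satisfies the boundary condition. The \emph{lifespan} is the supremum of the $T$ for which a solution in $C^\infty([0,T)\times\overline\Omega)$ exists. The size of the data is measured by
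\[
\|\varphi\|_{H^{m,n}}^2:=\sum_{|\alpha|\le m}\int_\Omega(1+|x|^2)^n|\pa_x^\alpha\varphi|^2\,dx .
\]

For convex $\mathcal O$ and data of size $\ve$, Katayama, Kubo and Lucente \cite{KKL} bounded the lifespan from below by $\exp(c\ve^{-1})$. They asked whether this is sharp, since $\exp(c\ve^{-2})$ holds for the Cauchy problem (Godin \cite{G93}) and for the Dirichlet problem outside a star-shaped obstacle (Kubo \cite{K14}). Their bound is still the one recorded for the cubic Neumann problem in \cite{DHY}. Under the null condition, global existence in exterior domains is due to Kubo \cite{K13}.

Recent work concerns quasilinear equations. For the Neumann problem outside a convex obstacle, Hou, Yin and Yuan \cite{HYY} obtained global solutions for a class of null forms, and the lower bound $\exp(\ve^{-2+\delta})$, $\delta>0$, for the membrane equation. Hou and Yin \cite{HY} obtained $\exp(c\ve^{-2})$ for Dirichlet problems under the first null condition. For quadratic equations, Ding, Hou and Yin \cite{DHY} proved the lower bound of order $\ve^{-2}$ with the constant given by the radiation field, and a matching upper bound for radial solutions. Lower bounds of this form go back to John and H\"ormander (see \cite{H97}). For semilinear equations they are due to Godin \cite{G93} in $\R^2$ and to Katayama and Kubo \cite{KK} in $3$D exterior domains.

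We replace convexity by a spectral condition. Let $P=-\Delta$ be the Neumann Laplacian on $\Omega$, and let $R(\lambda)=(P-(\lambda+i0)^2)^{-1}$. The condition is:
\begin{itemize}
\item[(R)] for each $\zeta\in C_0^\infty(\R^2)$ there are $C,p$ such that $\|\zeta R(\lambda)\zeta\|_{L^2\to L^2}\le C\lambda^p$ for $\lambda\ge1$.
\end{itemize}
It holds with $p=-1$ for every non-trapping obstacle (\cite{MS,V75}; see also \cite{BSW}), and in particular for every convex one. We set
\[
g(\omega):=G(1,-\omega),\qquad \omega\in S^1 .
\]

\begin{theorem}\label{T1}
Assume {\rm(R)}. There are $m\in\mathbb N$ and $\ve_0,c>0$, depending only on $\mathcal O$ and $G$, with the following property. If admissible data satisfy
\begin{equation}\label{small}
\|\phi\|_{H^{m+1,m}}+\|\psi\|_{H^{m,m}}\le\ve\le\ve_0,
\end{equation}
then the lifespan is at least $\exp(c\ve^{-2})$. If in addition $g\le0$ on $S^1$, then the solution is global.
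\end{theorem}

When $g$ is positive somewhere, we determine the lifespan up to a factor $1+o(1)$. Let $(\phi_\ve,\psi_\ve)$ be admissible data supported in a fixed ball, and let $T_\ve$ be their lifespan. We assume that, in $C^k(\overline\Omega)$ for every $k$,
\begin{equation}\label{D1}
(\phi_\ve,\psi_\ve)=\ve(\phi_0,\psi_0)+o(\ve),\qquad(\phi_0,\psi_0)\ne(0,0),
\end{equation}
or, more strongly,
\begin{equation}\label{D2}
(\phi_\ve,\psi_\ve)=\ve(\phi_0,\psi_0)+\ve^3(\phi_1,\psi_1)+o(\ve^3).
\end{equation}
For example, both hold for $\ve(\phi_0,\psi_0)$ with any nonzero $(\phi_0,\psi_0)\in C_0^\infty(\Omega)^2$. Let $u_0$ and $u_1$ solve the linear Neumann problems
\[
(\pa_t^2-\Delta)u_0=0,\qquad(\pa_t^2-\Delta)u_1=G(\pa u_0),
\]
with data $(\phi_0,\psi_0)$ and $(\phi_1,\psi_1)$. The compatibility conditions pass to the limit, so $u_0$ and $u_1$ are smooth. With $r=t-q$ we define
\begin{align*}
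F_0(q,\omega)&:=\lim_{t\to\infty}r^{1/2}\pa_tu_0(t,r\omega),\\
F_1(q,\omega)&:=\lim_{t\to\infty}\Bigl(r^{1/2}\pa_tu_1(t,r\omega)-\tfrac12g(\omega)F_0(q,\omega)^3\log t\Bigr).
\end{align*}
We show in Section~\ref{Pre} that these limits exist. We also show that, if $\max g>0$, then $gF_0^2$ attains a positive maximum on $\R\times S^1$, on a compact set $\mathcal M$. Put
\[
\tau_*:=\frac1{\max gF_0^2},\qquad C_*:=\exp\Bigl(-2\tau_*\max_{\mathcal M}\frac{F_1}{F_0}\Bigr).
\]

\begin{theorem}\label{T2}
Assume {\rm(R)}, $\max g>0$ and \eqref{D1}. Then
\begin{equation}\label{lim1}
\lim_{\ve\to0}\ve^2\log T_\ve=\tau_* .
\end{equation}
If \eqref{D2} also holds, then
\begin{equation}\label{lim2}
\lim_{\ve\to0}\exp(-\tau_*\ve^{-2})\,T_\ve=C_* .
\end{equation}
For an arbitrary obstacle, without {\rm(R)}, both statements hold with ``$\limsup\le$'' in place of ``$\lim=$''.
\end{theorem}

\begin{rem}
The condition $g\le0$ is Agemi's condition, and it contains the null condition $g\equiv0$. For the Cauchy problem it is known to give global existence \cite{K07,Ho08,KMS}. By Theorems \ref{T1} and \ref{T2} it is necessary and sufficient under (R), whatever the nonzero profile of the data.
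\end{rem}

\begin{rem}
No assumption is made on the set $\mathcal M$, in contrast with Alinhac's upper bound for quasilinear equations \cite{A99}. To our knowledge, the upper bound in \eqref{lim1} for general $G$ and general data, and the limit \eqref{lim2}, are new even when $\mathcal O=\emptyset$.
\end{rem}

\begin{rem}
We prove no lower bound for obstacles that violate (R), such as those with a stable trapped ray. We do not know whether Theorem~\ref{T1} fails for them.
\end{rem}

\section{Preliminaries}\label{Pre}

\subsection{Notation}
We write $\jb y=(1+|y|^2)^{1/2}$, $\Box=\pa_t^2-\Delta$ and $|v|_k=\sum_{|\alpha|\le k}|\pa^\alpha v|$. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\ve$ and of the time interval. Let $B_a=\{|x|<a\}$ and $\Omega_a=\Omega\cap B_a$. The scaling $u\mapsto\lambda^{-1/2}u(\lambda t,\lambda x)$ preserves the equation and the theorems, so we may assume $\overline{\mathcal O}\subset B_1$. We put
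\begin{gather*}
x=r\omega,\quad\omega=(\cos\theta,\sin\theta),\quad q=t-r,\quad\pa_\pm=\pa_t\pm\pa_r,\quad\Lambda=\pa_\theta,\\
w(t,x)=\jb{t+r}^{-1/2}\jb q^{-1/2},
\end{gather*}
and we identify $\omega$ with $\theta$. We fix smooth cut-offs $\chi(r)$ and $\chi_0(t)$, with $\chi=0$ for $r\le1$, $\chi=1$ for $r\ge2$, $\chi_0=0$ for $t\le1/2$ and $\chi_0=1$ for $t\ge1$. Recall that
\begin{equation}\label{polar}
\pa_+\pa_-(r^{1/2}v)=r^{1/2}\Box v+r^{-3/2}(\Lambda^2+\tfrac14)v .
\end{equation}

\subsection{Elliptic estimates and other standard tools}
Let $v\in C_0^\infty(\overline\Omega)$ with $\pa_\nu v=0$ on $\pa\Omega$. For $k\ge0$ and $1\le a<b$ we have
\begin{align}
\|\nabla v\|_{H^{k+1}(\Omega)}&\lesssim\|\Delta v\|_{H^k(\Omega)}+\|\nabla v\|_{L^2(\Omega)},\label{ell}\\
\|v\|_{H^{k+2}(\Omega_a)}&\lesssim\|\Delta v\|_{H^k(\Omega_b)}+\|v\|_{L^2(\Omega_b)}.\label{ell2}
\end{align}
These are the usual regularity estimates. For \eqref{ell} one subtracts the mean of $v$ near the obstacle and uses Poincar\'e's inequality. On $\Omega$, $\Omega_a$, a disc or $S^1$ we have the Moser and interpolation inequalities
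\begin{align}
\|\pa_x^{\beta_1}f\cdots\pa_x^{\beta_n}f\|_{L^2}&\lesssim\|f\|_{L^\infty}^{n-1}\|f\|_{H^k}&&(|\beta_1|+\dots+|\beta_n|\le k),\label{moser}\\
\|f\|_{C^k}&\lesssim\|f\|_{L^\infty}^{1-k/n}\|f\|_{C^n}^{k/n}&&(k\le n).\label{interp}
\end{align}
By \cite[Theorem A.1]{KKL}, admissible data give a unique smooth solution on a time interval whose length depends only on $\|\phi\|_{H^5}+\|\psi\|_{H^4}$.

\subsection{A decay estimate for the linear Neumann problem}
The next theorem is proved in Section~\ref{Lin}. The small power loss in it will be harmless.

\begin{theorem}\label{decay}
Assume {\rm(R)}. There is an integer $\ell\ge2$ with the following property. Let $0<\delta<1/4$. Let $v\in C^\infty((-\infty,T)\times\overline\Omega)$ vanish for $t\le0$, have bounded support in $x$ on bounded time intervals, and satisfy
\[
\pa_\nu v=0,\qquad|\Box v|_\ell\le\jb{t+r}^{-3/2+\delta}\jb q^{-1}.
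\]
Then $|\pa v|\le C_\delta\jb{t+r}^{2\delta}w$, with $C_\delta$ independent of $v$ and $T$.
\end{theorem}

\subsection{Vector fields in the wave zone and radiation fields}\label{zone}
In the setting of Theorem~\ref{T2}, let the data be supported in $B_M$ with $M\ge2$, so that all solutions vanish for $q\le-M$. Fix $Q\ge M$, put $t_0=4Q$, and consider the zone $t\ge t_0$, $-M\le q\le Q$. It does not meet the obstacle, and $r$ is comparable to $t$ there. Constants may depend on $Q$.

We use the coordinates $(s,q,\theta)$ with $s=\log t$, and the two families
\[
D=(\pa_s,\pa_q,\pa_\theta),\qquad Z=(\pa_t,\pa_1,\pa_2,\Lambda,S),\quad S=t\pa_t+r\pa_r .
\]
We have $\pa_t=\pa_q+e^{-s}\pa_s$, $\pa_r=-\pa_q$ and $S=\pa_s+q\pa_q$. Hence, in the zone, each family is a combination of the other with coefficients whose $D$-derivatives are all bounded. For $v=r^{-1/2}U$, \eqref{polar} gives
\begin{equation}\label{red}
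tr^{1/2}\Box v=2\pa_s\pa_qU+e^{-s}\mathcal P_1[U],\qquad
tr^{1/2}G(\pa v)=g\,(\pa_qU)^3+e^{-s}\mathcal P_3[U].
\end{equation}
Here $\mathcal P_j[U]$ is a homogeneous polynomial of degree $j$ in $(D^\alpha U)_{|\alpha|\le2}$ with coefficients of the same kind.

Let $Q(t)\le Q$ be a non-increasing Lipschitz function; we take $Q(t)\equiv Q$ except in Section~\ref{Up}. Put $\Sigma_t=\{x:q\le Q(t)\}$ and
\[
\|v(t)\|_k=\sum_{|\alpha|\le k}\|Z^\alpha\pa v(t)\|_{L^2(\Sigma_t)} .
\]
The inner boundary of $\Sigma_t$ moves outward with speed at least $1$. So for $v$ vanishing in $q\le-M$ the energy inequality gives
\begin{equation}\label{zen}
\|v(t)\|_k\lesssim\|v(t')\|_k+\sum_{|\alpha|\le k}\int_{t'}^t\|Z^\alpha\Box v\|_{L^2(\Sigma_\tau)}\,d\tau\qquad(t_0\le t'\le t).
\end{equation}
Integrating in $q$ from $-M$ and using Sobolev's inequality on $S^1$, we get on $\Sigma_t$
\begin{equation}\label{zsob}
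\sum_{|\alpha|\le k}\bigl(|D^\alpha(r^{1/2}v)|+r^{1/2}|Z^\alpha\pa v|\bigr)\lesssim\|v(t)\|_{k+2}.
\end{equation}

It follows that $\|u_0(t)\|_k\lesssim1$ and $\|u_1(t)\|_k\lesssim\log t$ for all $k$. For $U_j=r^{1/2}u_j$, integration of \eqref{red} in $s$ now gives
\begin{equation}\label{rad}
\pa_qU_0=F_0+O(e^{-s}),\qquad\pa_qU_1=\tfrac12gF_0^3\,s+F_1+O(se^{-s}),
\end{equation}
together with all derivatives in $(q,\theta)$. As $Q$ is arbitrary, $F_0$ and $F_1$ exist and are smooth on $\R\times S^1$. The following lemma is proved in Section~\ref{Lin}.

\begin{lemma}\label{F0}
For any obstacle, $F_0(q,\theta)\to0$ uniformly as $q\to\infty$. Moreover $F_0$ does not vanish identically on $\R\times I$ for any nonempty open arc $I$.
\end{lemma}

Thus, if $\max g>0$, then $0<\tau_*<\infty$ and $\mathcal M$ is compact and nonempty.

\section{The abstract argument for the proof of Theorem \ref{T2}}\label{Abs}

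Take $Q$ so large that $gF_0^2\le1/(4\tau_*)$ for $q\ge Q-1$. Put
\[
s_1=\ve^{-1/2},\qquad t_1=e^{s_1}.
\]
Then $\ve^2s_1\to0$, while $t_1^{-1}$ is smaller than any power of $\ve$. We may assume $T_\ve>t_1$. Under (R) this follows from Theorem~\ref{T1}, whose proof does not use this section. For the other values of $\ve$ the upper bounds are trivial.

Let $u$ be the solution and $U=r^{1/2}u$. For $q\le Q$ define
\[
A(q,\theta)=\pa_qU(s_1,q,\theta),\qquad\Theta(q,\theta)=s_1+\frac1{gA^2},\qquad\cT_\ve=\min_{q\le Q,\ \theta}\Theta ,
\]
with $\Theta=\infty$ where $gA^2\le0$. In view of \eqref{red}, we compare $\pa_qU$ with the solution of $2\pa_sV=gV^3$, $V(s_1)=A$, which blows up at $s=\Theta$. The theorem reduces to three claims, each for small $\ve$.

\begin{claim}\label{C1}
For each $k$ we have $\|u(t)\|_k\lesssim\ve$ on $[t_0,t_1]$. Uniformly in $q\le Q$, we have $A=\ve F_0+o(\ve)$, and under \eqref{D2}
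\[
A=\ve F_0+\ve^3\bigl(\tfrac12gF_0^3s_1+F_1\bigr)+o(\ve^3).
\]
\end{claim}

\begin{claim}\label{C2}
If {\rm(R)} holds and $Q$ is large enough, then $\log T_\ve\ge\cT_\ve-2\ve$.
\end{claim}

\begin{claim}\label{C3}
For any obstacle, $\log T_\ve\le\cT_\ve+(Q+M+1)\ve$.
\end{claim}

Indeed, Claim~\ref{C1} gives $\ve^2\cT_\ve\to\tau_*$, and it shows that the minimizers of $\Theta$ approach $\mathcal M$. Suppose that \eqref{D2} holds. On the compact set $\{gF_0^2\ge1/(2\tau_*)\}$ we expand $A^{-2}$, using $\ve^4s_1^2=o(\ve^2)$. The terms containing $s_1$ cancel in $\Theta$, and we find
\[
\Theta=\frac1{\ve^2gF_0^2}-\frac{2F_1}{gF_0^3}+o(1).
\]
The first term is at least $\tau_*\ve^{-2}$, with equality on $\mathcal M$. Hence
\[
\cT_\ve=\tau_*\ve^{-2}+\log C_*+o(1),
\]
and Theorem~\ref{T2} follows from Claims \ref{C2} and \ref{C3}. The three claims are proved in Sections \ref{En}, \ref{Low} and \ref{Up}, respectively.

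\section{Energy estimates}\label{En}

\subsection{On the standard derivatives and the rotation}
The vector $W=\pa u=(W_0,W')$ satisfies
\begin{equation}\label{sys}
\pa_tW_0=\operatorname{div}W'+G(W),\qquad\pa_tW'=\nabla W_0 .
\end{equation}
Put $I(t)=\int_0^t\|W(\tau)\|_{L^\infty}^2\,d\tau$.

\begin{lemma}\label{energy}
Let $m\ge4$, and let $u$ solve \eqref{P} on $[0,T)$ with $|W|\le1$. Let $d$ be the left-hand side of \eqref{small}. There is $C_m$ such that, for $t<T$,
\begin{align}
\bigl\||W(t)|_m\bigr\|_{L^2(\Omega)}&\le C_me^{C_mI(t)}d,\label{e1}\\
\sum_{j\le m}\|\Lambda^jW(t)\|_{L^2(r\ge2)}&\le C_m\jb te^{C_mI(t)}d,\label{e2}\\
|u(t,x)|_{m-2}&\le C_m\jb x^{-m}d\qquad\text{if }t\le1.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Let $|\alpha|\le k\le m$. By \eqref{sys}, $\pa^\alpha W$ is a sum of products of spatial derivatives of $W$ of total order at most $k$. The same is true of $\pa^\alpha G(W)$, with at least three factors in each product. Thus \eqref{moser} gives
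\begin{equation}\label{tame}
\|\pa^\alpha W\|_{L^2}\lesssim\|W\|_{H^k},\qquad\|\pa^\alpha G(W)\|_{L^2}\lesssim\|W\|_{L^\infty}^2\|W\|_{H^k}.
\end{equation}
Put $e_k=\sum_{j\le k}\|\pa_t^jW\|_{L^2}$, and apply \eqref{ell} to $\pa_t^ju$, which satisfies the boundary condition. For $i\ge1$ and $i+j\le k$ we obtain
\[
\|\pa_t^jW\|_{H^i}\lesssim\|\pa_t^{j+1}W\|_{H^{i-1}}+e_k+\|W\|_{H^{k-1}}.
\]
Induction on $i$, and then on $k$, gives $\|W\|_{H^k}\lesssim e_k$. The energy inequality for $\pa_t^ju$ and \eqref{tame} now give
\[
e_m(t)\le e_m(0)+C\int_0^t\|W\|_{L^\infty}^2e_m\,d\tau ,
\]
which proves \eqref{e1}.

For $1\le j\le m$ put $v_j=\chi\Lambda^ju$, so that $\Box v_j=\chi\Lambda^jG(W)+[\Box,\chi]\Lambda^ju$. Since $j\ge1$, the last term is $O(\|W\|_{H^m})$ in $L^2$. By \eqref{moser} on each circle,
\[
\|\chi\Lambda^jG(W)\|_{L^2}\lesssim\|W\|_{L^\infty}^2\sum_{i\le m}\|\chi\Lambda^iW\|_{L^2}.
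\]
The last sum is at most $C\sum_{i=1}^m\|\pa v_i\|_{L^2}+C\|W\|_{H^m}$. The energy inequality, \eqref{e1} and Gronwall's lemma give \eqref{e2}.

Finally let $t\le1$. For $|x|\le3$, \eqref{e3} follows from \eqref{e1} and Sobolev's inequality. For $|x|\ge3$ we use instead the $H^m$ energy inequality for \eqref{sys} on the discs $\{y:|y-x|\le2-t\}$, together with \eqref{moser}.
\end{proof}

By \eqref{e1} and the local existence theorem, a solution with $|W|\le1$ on a bounded time interval can be continued beyond it.

\subsection{On the wave zone: proof of Claim \ref{C1}}
Lemma~\ref{energy} and a continuity argument give $|u|_k\lesssim\ve$ on the fixed interval $[0,t_0]$. The differences $u-\ve u_0$ and $u-\ve u_0-\ve^3u_1$ solve linear Neumann problems with sources $G(\pa u)$ and $G(\pa u)-G(\ve\pa u_0)$. We apply the energy inequality to their time derivatives and use \eqref{ell}. This shows that, in $C^k$ on $[0,t_0]$, the first difference is $o(\ve)$. Under \eqref{D2}, it shows that the first is $O(\ve^3)$ and the second is $o(\ve^3)$.

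Now let $t_0\le t\le t_1$ and $k\ge4$. By \eqref{zsob}, for $|\alpha|\le k$,
\[
\|Z^\alpha(G(\pa v)-G(\pa\tilde v))\|_{L^2(\Sigma_t)}\lesssim t^{-1}(\|v\|_k+\|\tilde v\|_k)^2\|v-\tilde v\|_k .
\]
Since $\ve^2s_1\to0$, \eqref{zen} and a continuity argument give $\|u\|_k\lesssim\ve$. Then \eqref{zen} gives $\|u-\ve u_0\|_k\le o(\ve)+C\ve^3s_1$. Under \eqref{D2} it gives
\[
\|u-\ve u_0\|_k\lesssim\ve^3s_1,\qquad\|u-\ve u_0-\ve^3u_1\|_k\le o(\ve^3)+C\ve^5s_1^2=o(\ve^3).
\]
The claim follows from \eqref{zsob} and \eqref{rad}. \qed

\section{Pointwise estimates and the proof of the lower bounds}\label{Low}

In this section we assume (R). Fix $\delta=10^{-3}$, let $\ell$ be as in Theorem~\ref{decay}, and put $m=3\ell/\delta+2$ and $\eta=1/C_m$. We assume that the left-hand side of \eqref{small} is at most $C_0\ve$, where $C_0$ is fixed and $\ve$ is small. The bootstrap hypothesis on $[0,T)$ is
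\begin{equation}\label{H}
|W|\le\ve^{1/2}\jb{t+r}^{-1/2+\delta}\jb q^{-1/3},\qquad I(t)\le1+\eta\log\jb t .
\end{equation}
It involves no derivatives of $W$; these will be recovered by interpolation. Theorem~\ref{decay} controls $W$ away from the light cone. Near the cone we integrate an ordinary differential equation along outgoing rays, as in \cite{K07,KMS}.

\subsection{The equation along outgoing rays}
Put $U=r^{1/2}u$, $V=\frac12\pa_-U$ and $t_q=16\jb q^2$.

\begin{lemma}\label{apriori}
If \eqref{H} holds on $[0,T)$, then for $t<T$
\begin{equation}\label{a1}
|W|\lesssim\ve\jb{t+r}^{12\delta}w .
\end{equation}
For $t_q\le t<T$ we also have
\begin{equation}\label{a2}
|r^{1/2}W-(1,-\omega)V|\lesssim\ve t^{-2/5},\qquad\Bigl|\pa_+V-\frac g{2t}V^3\Bigr|\lesssim\ve t^{-7/5}.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\eta$, the left-hand sides of \eqref{e1} and \eqref{e2} are $O(\ve\jb t^2)$. Hence $|\pa_x^\alpha W|\lesssim\ve\jb t^2$ for $|\alpha|\le m-2$. Likewise $|\Lambda^jW|\lesssim\ve\jb t^2$ for $j\le m-2$ and $r\ge2$. For the latter, apply Sobolev's inequality on the cylinder $[r,r+1]\times S^1$, whose $H^m$ norm is controlled by the pure derivatives $\pa_r^j$ and $\pa_\theta^j$.

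Suppose that $|W|\lesssim B\jb{t+r}^{-\kappa}\jb q^{-\mu}$, where $\ve\le B\le1$ and $\frac14\le\kappa,\mu\le\frac12$. The bound $\ve\jb t^2$ exceeds this one by a factor of at most $C\jb{t+r}^3$. We apply \eqref{interp} on $\Omega_3$, on unit discs and on circles, and we use \eqref{sys} for the time derivatives. Since $3\ell/(m-2)=\delta$, we get
\begin{equation}\label{up}
|W|_\ell+\mathbf 1_{r\ge2}\sum_{j\le2}|\Lambda^jW|\lesssim B\jb{t+r}^{-\kappa+\delta}\jb q^{-\mu}.
\end{equation}

From \eqref{H} and \eqref{up} we obtain $|G(W)|_\ell\lesssim\ve^{3/2}\jb{t+r}^{-3/2+6\delta}\jb q^{-1}$. By \eqref{e3}, it follows that
\[
|\Box(\chi_0u)|_\ell\lesssim\ve\jb{t+r}^{-3/2+6\delta}\jb q^{-1}.
\]
Theorem~\ref{decay} gives \eqref{a1} for $t\ge1$, and \eqref{e3} gives it for $t\le1$.

Next we apply \eqref{up} to the bound \eqref{a1} and integrate in time from $0$. This gives $|\Lambda^ju|\lesssim\ve\jb{t+r}^{14\delta}$ for $j\le2$ and $r\ge2$. So, for $r\ge\max(2,t/2)$, \eqref{polar} reads
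\begin{equation}\label{pm}
\pa_+\pa_-U=r^{1/2}G(W)+O\bigl(\ve\jb{t+r}^{-3/2+14\delta}\bigr),
\end{equation}
and the first term on the right is $O(\ve\jb{t+r}^{-1+36\delta}\jb q^{-3/2})$. We integrate \eqref{pm} from $t=0$ along the incoming ray, which stays in this region and has $t+r$ constant. We find $|\pa_+U|\lesssim\ve\jb{t+r}^{-1/2+14\delta}$.

Now let $t\ge t_q$, so that $t\ge16$ and $|q|\le t^{1/2}/4$. The vector $r^{1/2}W-(1,-\omega)V$ is a bounded combination of $\pa_+U$, $r^{-1/2}u$ and $r^{-1/2}\Lambda u$. It is therefore $O(\ve t^{-1/2+14\delta})$. In particular
\begin{equation}\label{V0}
|V|\lesssim\ve t^{12\delta}\jb q^{-1/2}.
\end{equation}
Since $|r^{-1}-t^{-1}|\lesssim t^{-3/2}$, \eqref{pm} becomes $\pa_+V=gV^3/(2t)+O(\ve t^{-3/2+38\delta})$. This proves \eqref{a2}.
\end{proof}

Fix a ray $(q,\theta)$, and let $\mathcal E=\pa_+V-gV^3/(2t)$ on it. By \eqref{a2} and \eqref{V0}, if $t_q<T$ then
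\begin{equation}\label{start}
|V(t_q)|+\int_{t_q}^T|\mathcal E|\,dt\le C_1\ve\jb q^{-1/3},
\end{equation}
where $C_1$ depends only on $\mathcal O$, $G$ and $C_0$. Put $g_+=\max(g,0)$. For $t_q\le t'\le t<T$ and any $Y\ge|V(t')|+\int_{t'}^T|\mathcal E|$ we have
\[
|V(t)|\le Y+\int_{t'}^t\frac{g_+}{2\tau}|V|^3\,d\tau .
\]
Comparison with the corresponding equality gives
\begin{equation}\label{bihari}
|V(t)|^2\le\frac{Y^2}{1-g_+Y^2\log(t/t')}\qquad\text{while the denominator is positive.}
\end{equation}

\subsection{Closing the bootstrap}

\begin{lemma}\label{close}
Fix $K\ge1$, and let $a(t)$ and $\bar T$ be given by one of the following:
\begin{itemize}
\item[(i)] $a(t)=K\ve$, and $\bar T\in(0,\infty]$ is arbitrary;
\item[(ii)] $a(t)^2=K/(\Theta_*-\log\max(t,1))$ and $\log\bar T=\Theta_*-\ve$, where $K^{-1}\le\ve^2\Theta_*\le K$.
\end{itemize}
Suppose that, whenever \eqref{H} holds on $[0,T)$ with $T\le\bar T$, we have $|V|\le a(t)\jb q^{-1/3}$ for $t_q\le t<T$. Then, for small $\ve$, the lifespan is at least $\bar T$.
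\end{lemma}

\begin{proof}
By \eqref{e3}, \eqref{H} holds for a short time. Suppose that it holds on $[0,T)$ with $T\le\bar T$. Note that $a\ge\ve$. We claim that
\[
|W|\lesssim a(t)\jb{t+r}^{-1/2}\jb q^{-1/3}.
\]
For $t\ge t_q$ this follows from \eqref{a2}. For $t<t_q$ it follows from \eqref{a1}, because then $\jb{t+r}\lesssim\jb q^2$.

In case (i), and in case (ii) for $\log t\le\Theta_*/2$, we have $a\lesssim\ve$ and $I(t)\lesssim\ve^2(1+\log\jb t)$. In case (ii) for $\log t\ge\Theta_*/2$, we have $a^2\le K/\ve$ and $I(t)\lesssim\log(1/\ve)$, while $\log t\ge\ve^{-2}/(2K)$. In every case, for small $\ve$, \eqref{H} holds with its right-hand sides halved. We conclude by continuity and the remark after Lemma~\ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $C_0=1$, and use \eqref{bihari} with $t'=t_q$ and $Y=C_1\ve\jb q^{-1/3}$. We get $|V|\le2Y$ as long as $C_1^2\ve^2\max g_+\cdot\log t\le3/4$. If $g\le0$, this puts no restriction on $t$. Now apply Lemma~\ref{close}(i).
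\end{proof}

\begin{proof}[Proof of Claim \ref{C2}]
Since $C_1$ does not depend on $Q$, we can take $Q$ so large that $2\tau_*C_1^2Q^{-2/3}\max g\le3/4$. Put $\Theta_*=\cT_\ve-\ve$, which is at most $2\tau_*\ve^{-2}$. Suppose that \eqref{H} holds on $[0,T)$ with $\log T\le\Theta_*-\ve$.

If $|q|\ge Q$, or if $t\le t_1$, then \eqref{start} and \eqref{bihari} give $|V|\le2C_1\ve\jb q^{-1/3}$ as above.

Let $|q|\le Q$ and $t\ge t_1$. We have $V=\pa_qU+\frac12e^{-s}\pa_sU$, so $|V(t_1)-A|\lesssim\ve t_1^{-1}$ by Claim~\ref{C1}. We may therefore use \eqref{bihari} with $t'=t_1$ and $Y=|A|+C\ve t_1^{-2/5}\lesssim\ve$. As $t_1^{-2/5}=o(\ve^5)$,
\[
g_+Y^2\le\frac1{\cT_\ve-s_1}+Ct_1^{-2/5}\le\frac1{\Theta_*-s_1}.
\]
Hence
\[
|V|^2\le Y^2\,\frac{\Theta_*-s_1}{\Theta_*-\log t}\lesssim\frac1{\Theta_*-\log t}.
\]
Lemma~\ref{close}(ii) now applies, with $K$ depending on $Q$.
\end{proof}

\section{Proof of the upper bound}\label{Up}

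We prove Claim~\ref{C3}. The idea is to work slightly away from the minimum of $\Theta$, at a point where the surface $s=\Theta$ is spacelike. After a Lorentz transformation, the solution near that point is close to a spatially constant solution that blows up. Theorem~\ref{blow} in the Appendix shows that the solution itself then blows up.

\subsection{The choice of the point}
Let $(q_0,\theta_0)$ minimize $\Theta+\ve q$ over $[-M,Q]\times S^1$, and put $\Theta_0=\Theta(q_0,\theta_0)$. Then $\Theta_0\le\cT_\ve+(Q+M)\ve$. We assume that $\log T_\ve>\Theta_0+\ve$ and derive a contradiction.

By Claim~\ref{C1}, $(q_0,\theta_0)$ approaches $\mathcal M$. So $-M<q_0<Q-1$, and $g_0:=g(\theta_0)$ is bounded away from $0$. On a neighborhood of $(q_0,\theta_0)$ of fixed size we have $gA^2\gtrsim\ve^2$, and each derivative of $\Theta$ is $O(\ve^{-2})$ there. Minimality gives
\begin{equation}\label{min}
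\pa_q\Theta(q_0,\theta_0)=-\ve,\qquad\Theta(q,\theta)\ge\Theta_0-\ve(q-q_0)\quad\text{for }q\le Q.
\end{equation}
After a rotation, which keeps the coefficients of $G$ bounded, we may take $\theta_0=0$. Since $G$ is odd, we may also take $A(q_0,0)>0$. Define variables $a,b$ and a region $\mathcal D$ by
\[
s=\Theta_0+\ve^5a,\qquad q=q_0+\ve^4b,\qquad\mathcal D=\{s\ge s_1,\ a\le1,\ b\le1,\ a+b\le-\tfrac12\}.
\]
The time slices of $\mathcal D$ have the form $\Sigma_t$ of Subsection~\ref{zone}. On $\mathcal D$ we have $|a+b|\ge(1+|a|)/6$.

\subsection{The approximate solution}
On $\mathcal D$ put
\[
V^*=A\bigl(1-gA^2(s-s_1)\bigr)^{-1/2},\qquad U^*=\int_{-M}^qV^*\,dq,\qquad u^*=r^{-1/2}U^*.
\]
By \eqref{min}, $gA^2\le(\Theta_0-\ve^5b-s_1)^{-1}$. Hence $1-gA^2(s-s_1)\gtrsim\ve^7|a+b|$, and $V^*$ is well defined. It satisfies $2\pa_sV^*=g(V^*)^3$. Using $|D^\alpha A|\lesssim\ve$, we obtain
\begin{equation}\label{Vs}
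|\pa_s^jV^*|\le C_j\bigl(\ve^5|a+b|\bigr)^{-1/2-j},\qquad|D^\alpha U^*|\le\ve^{-C_\alpha}.
\end{equation}
Consequently $|Z^\alpha\pa u^*|\le\ve^{-C_\alpha}t^{-1/2}$. Also $t|\pa u^*|^2\lesssim|V^*|^2+\ve^{-C}t^{-2}$, so that
\begin{equation}\label{logint}
\int\|\pa u^*\|_{L^\infty(\Sigma_t)}^2\,dt\lesssim1+\int_{|a|\le C\ve^{-7}}\frac{da}{1+|a|}\lesssim\log\frac1\ve .
\end{equation}
By \eqref{red},
\[
\|Z^\alpha(\Box u^*-G(\pa u^*))\|_{L^2(\Sigma_t)}\le\ve^{-C_\alpha}t^{-2}.
\]

Let $v=u-u^*$ and $e_k=\|v(t)\|_k$. At $s=s_1$ we have $\pa_qU=V^*$. By \eqref{red} and Claim~\ref{C1}, $2\pa_s\pa_qU=g(\pa_qU)^3+O(e^{-s})$ for $s\le s_1$, together with derivatives. Induction on the number of $s$-derivatives, and integration in $q$, give $D^\alpha(U-U^*)=O(t_1^{-1})$ at $s=s_1$. Thus $e_8(t_1)\lesssim t_1^{-1}$.

As long as $e_8\le t_1^{-1/2}$, \eqref{zen} and \eqref{zsob} give, for $0\le k\le8$ and with $e_{-1}=0$,
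\[
e_k(t)\le\ve^{-C}t_1^{-1}+C\int_{t_1}^t\|\pa u^*\|_{L^\infty(\Sigma_\tau)}^2e_k\,d\tau+\ve^{-C}\int_{t_1}^t(e_{k-1}+e_8^2)\,\frac{d\tau}\tau .
\]
Here $e_8^2\le t_1^{-1}$ and $\log t\lesssim\ve^{-2}$. Gronwall's lemma, \eqref{logint} and induction on $k$ yield $e_8\le\ve^{-C}t_1^{-1}$. This is much smaller than $t_1^{-1/2}$, so it holds throughout $\mathcal D$. By \eqref{zsob},
\begin{equation}\label{err}
|D^\alpha(U-U^*)|\le\ve^{-C}t_1^{-1}\quad\text{on }\mathcal D,\qquad|\alpha|\le6 .
\end{equation}

We now rescale. Put $\Phi(a,b,\theta)=g_0^{1/2}\ve^{-3/2}U^*$, so that $\pa_b\Phi=g_0^{1/2}\ve^{5/2}V^*$. For $\theta=0$ and bounded $a,b$, Taylor's formula and \eqref{min} give
\[
\pa_b\Phi=\bigl(\ve^{-5}(\Theta-s)\bigr)^{-1/2},\qquad\ve^{-5}(\Theta-s)=-a-b+O(\ve),
\]
together with all derivatives in $(a,b)$. On the whole of $\mathcal D$, \eqref{Vs} gives $|\pa_a^j\pa_b\Phi|\lesssim|a+b|^{-1/2-j}$. For $j\ge1$ this bound is integrable as $b\to-\infty$. Dominated convergence therefore shows that, locally uniformly in $(a,b)$,
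\begin{equation}\label{Phi}
\pa_{a,b}^\alpha\Phi(a,b,0)\to\pa_{a,b}^\alpha\bigl(-2|a+b|^{1/2}\bigr)\qquad(\alpha\ne0).
\end{equation}
The case $j=0$ gives $|\Phi|\lesssim\ve^{-2}$ for bounded $a,b$, since $\Phi$ vanishes for $b\le-C\ve^{-4}$.

\subsection{The Lorentz transformation}
Let $T=e^{\Theta_0}$ and $\mu^2=T\ve^9/2$. Define new coordinates $(t',x')$ by
\begin{gather*}
t+x_1=2T-q_0+2T\ve^5a',\qquad t-x_1=q_0+\ve^4b',\qquad x_2=\mu x_2',\\
a'=\tfrac12(t'-1+x_1'),\qquad b'=\tfrac12(t'-1-x_1').
\end{gather*}
Then $dt^2-|dx|^2=\mu^2(dt'^2-|dx'|^2)$, so $\Box'=\mu^2\Box$. Put $u'=(g_0T\ve^{-3})^{1/2}u$. It satisfies
\[
\Box'u'=\frac1{2g_0}\,G(\ve^4\pa u').
\]
We have $\ve^4\pa_t=\pa_{b'}+(2T\ve)^{-1}\pa_{a'}$, $\ve^4\pa_1=-\pa_{b'}+(2T\ve)^{-1}\pa_{a'}$ and $\ve^4\pa_2=\ve^4\mu^{-1}\pa_{x_2'}$. Also $\pa_{b'}=\pa_{t'}-\pa_{x_1'}$ and $G(1,-1,0)=g_0$. Hence $\Box'u'=\cG_\ve(\pa'u')$, where the cubic forms $\cG_\ve$ converge to $\frac12(p_0-p_1)^3$.

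On bounded sets of $(t',x')$ we have $r-x_1=x_2^2/(r+x_1)=O(\ve^9)$. It follows that
\[
a=a'+O(\ve^5),\qquad b=b'+O(\ve^5),\qquad r/T=1+O(\ve^5),\qquad\theta=O(T^{-1/2}),
\]
together with all derivatives. On the disc $\{t'=0,\ |x'|\le2\}$ we have $a',b'\le\frac12$ and $a'+b'=-1$. So a fixed neighborhood of this disc lies in $\mathcal D$. There
\[
u'=(T/r)^{1/2}\bigl(\Phi(a,b,\theta)+g_0^{1/2}\ve^{-3/2}(U-U^*)\bigr).
\]
By \eqref{err}, the second term tends to $0$ in $C^6$. By \eqref{Vs}, replacing $\theta$ by $0$ causes an error $O(\ve^{-C}T^{-1/2})$. Since $|\Phi|\lesssim\ve^{-2}$, replacing $T/r$ by $1$ causes an error $O(\ve^3)$. Finally $|a'+b'|=1-t'$. Thus \eqref{Phi} gives
\[
\pa'u'(0,\cdot)\to(1,0,0)\quad\text{in }C^5(\overline{B_2}).
\]

The cone $\{0\le t'\le2,\ |x'|\le2-t'\}$ lies in $\{r\ge T/2,\ 0<\log t\le\Theta_0+\ve\}$, where $u$ is smooth by assumption. For small $\ve$ this contradicts Theorem~\ref{blow}, and Claim~\ref{C3} is proved. \qed

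\section{Proof of the linear estimates}\label{Lin}

\subsection{Estimates for the Cauchy problem}
Let $f$ be smooth on $(-\infty,T)\times\R^2$ and vanish for $t\le0$. Put $L_0f=E*f$, where $E=(2\pi)^{-1}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$. Estimates like the following are known (see \cite{D03}); we include a short proof of the form we need.

\begin{lemma}\label{free}
Let $0\le\delta<1$.
\begin{itemize}
\item[(i)] If $|f|_1\le\jb{t+r}^{-3/2+\delta}\jb q^{-1}$, then $|\pa L_0f|\lesssim\jb{t+r}^\delta\log^2(2+t+r)\,w$.
\item[(ii)] Let $f$ vanish outside a fixed ball in $x$. If $|f|_1\le\jb t^{-1+\delta}$, then $|\pa L_0f|\lesssim\jb t^\delta w$. If $|f|_1\le1$, then $|\pa L_0f|\lesssim\jb r^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $E$ smoothly into parts supported in $q\le2$ and in $q\ge1$. Let the derivative fall on $f$ in the first part and on the kernel in the second. With $k(\sigma)=\sigma^{-1/2}\jb\sigma^{-1}\mathbf 1_{\sigma>0}$ we get
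\[
|\pa L_0f(t,x)|\lesssim\int_0^t\!\!\int|x-y|^{-1/2}\,k(t-\tau-|x-y|)\,|f(\tau,y)|_1\,dy\,d\tau .
\]
We have $k\in L^1$ and $k*\jb\cdot^{-1}\lesssim\jb\cdot^{-1}$. This gives (ii), because $\jb r^{-1/2}\jb q^{-1}\lesssim w$.

For (i) we may take $\delta=0$, since $\tau+|y|\le t+r$ on the support of the integrand. Integration in $\tau$ leaves
\[
J=\int_{|x-y|\le t}|x-y|^{-1/2}\jb y^{-3/2}\jb{t-|y|-|x-y|}^{-1}\,dy .
\]
We use the elliptic coordinates $2|y|=p+r\cos\vartheta$, $2|x-y|=p-r\cos\vartheta$. In them, $dy=|y||x-y|(p^2-r^2)^{-1/2}\,dp\,d\vartheta$ and $r\le p\le r+2t$. Since $4|y|\ge p\sin^2\vartheta$, we have $\int\jb y^{-1/2}d\vartheta\lesssim\jb p^{-1/2}\log(2+p)$. Thus
\[
J\lesssim\log(2+t+r)\int_r^{r+2t}\frac{dp}{\jb p^{1/2}(p-r)^{1/2}\jb{t-p}} .
\]
The part $p\le t/2$ of this integral is empty unless $r\le t/2$, and then it is $O(\jb t^{-1}\log(2+t))$. For $p\ge t/2$ we use $\jb p\gtrsim\jb{t+r}$ and
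\[
\int_0^{2t}\sigma^{-1/2}\jb{q-\sigma}^{-1}\,d\sigma\lesssim\jb q^{-1/2}\log(2+t).\qedhere
\]
\end{proof}

\subsection{The local decay estimate}
For convex obstacles the next lemma also follows from the work of Secchi and Shibata \cite{SS}. Much finer information at low frequency can be found in \cite{CD}.

\begin{lemma}\label{local}
Assume {\rm(R)}. There is $\ell_0$ with the following property. Let $0\le\delta<1$. Let $v$ be smooth for $t<T$, vanish for $t\le0$, have bounded support in $x$ on bounded time intervals, and satisfy $\pa_\nu v=0$. Suppose that $f=\Box v$ is supported in $r\le1$ and that $|f|_{\ell_0}\le\jb t^{-1+\delta}$. Then
\[
|v|_2\lesssim\jb t^{-1+\delta}\log^4(2+t)\qquad\text{for }r\le2 .
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(B_5)$ with $\zeta=1$ on $B_4$. We use the standard fact that $\zeta R(\lambda)\zeta$ extends analytically from the upper half-plane across $(0,\infty)$.

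We first show that $\|\zeta R(\lambda)\zeta\|\lesssim|\log\lambda|$ for small $\lambda>0$. Let $z=R(\lambda)\zeta h$. For $r\ge5$ we have
\[
z=\sum_nz_ne^{in\theta}H_n(\lambda r)/H_n(5\lambda),
\]
where $H_n$ are the Hankel functions of the first kind. Green's formula on $\Omega_5$ gives
\[
\|\nabla z\|^2-10\pi\sum_n\operatorname{Re}\frac{\lambda H_n'(5\lambda)}{H_n(5\lambda)}\,|z_n|^2\le\lambda^2\|z\|^2+\|\zeta h\|\,\|z\| .
\]
Each real part is nonpositive, because $|H_n|$ decreases on $(0,\infty)$ \cite[\S13.74]{W}. For $n=0$ it is at most $-c/|\log\lambda|$, by the expansion of $H_0$ at $0$. Poincar\'e's inequality $\|z\|^2\lesssim\|\nabla z\|^2+|z_0|^2$ on the connected set $\Omega_5$ now gives $\|z\|\lesssim|\log\lambda|\,\|h\|$.

Next let $R_0$ be the free resolvent. For $\operatorname{Im}\lambda>0$ we have $R'=2\lambda R^2$ and
\[
\chi R=R_0(\chi-[\Delta,\chi]R),\qquad R\chi=(\chi+R[\Delta,\chi])R_0 .
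\]
This yields the differential form of an identity of Vodev \cite{Vo}:
\[
R'=2\lambda R(1-\chi^2)R+(\chi+R[\Delta,\chi])\,R_0'\,(\chi-[\Delta,\chi]R).
\]
After multiplication by $\zeta$ on both sides, all resolvents in it are cut off, and it extends to $\lambda>0$. The explicit kernel of $R_0$ gives $\|\zeta R_0'\zeta\|\lesssim1+\lambda^{-1}$. The commutator terms are controlled by interior elliptic estimates and duality. So $\|\zeta R'\zeta\|$ is $O(\lambda^{-1}\log^2\lambda)$ for small $\lambda$, and by (R) it is polynomially bounded for large $\lambda$.

Since $0$ is not an eigenvalue of $P$, Stone's formula gives, for a large integer $l$,
\[
N(t):=\zeta\,\frac{\sin t\sqrt P}{\sqrt P}(1+P)^{-l}\zeta=\frac2\pi\int_0^\infty\frac{\sin t\lambda}{(1+\lambda^2)^l}\operatorname{Im}\bigl(\zeta R(\lambda)\zeta\bigr)\,d\lambda .
\]
Integrating by parts on $\lambda\ge1/t$, we find $\|N(t)\|\lesssim\jb t^{-1}\log^3(2+t)$.

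Finally, the equation can be written $(1+P)v=(1-\pa_t^2)v+f$. Iterating it $l$ times and using Duhamel's formula, we get
\[
\zeta v(t)=\int_0^tN(t-\tau)(1-\pa_\tau^2)^lf\,d\tau+\sum_{j<l}\zeta(1+P)^{-j-1}(1-\pa_t^2)^jf(t).
\]
This gives the stated decay for $\|v(t)\|_{L^2(\Omega_4)}$, and likewise for the time derivatives of $v$. The lemma follows from $\Delta v=\pa_t^2v-f$, \eqref{ell2} and Sobolev's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}
Take $\ell=\ell_0+3$. Extend $\Box v$ in $x$ to a function $f$ on $\R^2$ by a fixed extension operator that is bounded on every $C^k$, and put $v_0=L_0f$. By Lemma~\ref{free}(i),
\[
|\pa v_0|_{\ell-1}\lesssim\jb{t+r}^{3\delta/2}w .
\]
Choose a smooth vector field $X$ supported in $B_1$ with $X=0$ and $\pa_\nu X=\nu$ on $\pa\Omega$. Put $h=X\cdot\nabla v_0$. Then $\pa_\nu h=\pa_\nu v_0$ on $\pa\Omega$. The point of this choice is that $h$ involves only derivatives of $v_0$, and not $v_0$ itself.

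The function $v_1=v-v_0+h$ satisfies $\pa_\nu v_1=0$ and $\Box v_1=\Box h$, and $|\Box h|_{\ell_0}\lesssim\jb t^{-1+3\delta/2}$. Lemma~\ref{local} gives $|v_1|_2\lesssim\jb t^{-1+2\delta}$ for $r\le2$. Since $\chi v_1=L_0([\Box,\chi]v_1)$, Lemma~\ref{free}(ii) gives $|\pa v_1|\lesssim\jb t^{2\delta}w$ everywhere. As $v=v_0-h+v_1$, the theorem follows. \qed

\subsection{Proof of Lemma \ref{F0}}
Energy conservation for $\pa_t^ju_0$ and \eqref{ell} show that $|\pa u_0|_k$ is bounded for every $k$. Let $v$ be $\chi_0\chi\,\pa_tu_0$ or $\chi_0\chi\,\Lambda u_0$. Then $v=L_0h$, where $h$ is supported in $r\le M+1$ and $|h|_1$ is bounded. Lemma~\ref{free}(ii) gives $|\pa_tv|\lesssim\jb r^{-1/2}$, so $\pa_qF_0$ and $\pa_\theta F_0$ are bounded. Also $F_0\in L^2(\R\times S^1)$, by energy conservation and Fatou's lemma. Hence $F_0\to0$ uniformly as $q\to\infty$.

Now take $v=\chi_0\chi\,\pa_tu_0$. Passing to the limit in $r^{1/2}E*h$, we get
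\[
F_0(q,\omega)=\frac1{2\sqrt2\,\pi}\iint(q-\tau+\omega\cdot y)_+^{-1/2}h(\tau,y)\,dy\,d\tau .
\]
Let a hat denote the Laplace transform in time. For $p>0$,
\[
\int e^{-pq}F_0(q,\omega)\,dq=(8\pi p)^{-1/2}\int e^{p\,\omega\cdot y}\,\hat h(p,y)\,dy ,
\]
and the right-hand side is real analytic in $\theta$.

Suppose that $F_0=0$ on $\R\times I$. Then this function vanishes for all $\theta$. Its Fourier coefficients are multiples of $\int I_n(p|y|)e^{-in\arg y}\hat h\,dy$, where $I_n$ and $K_n$ denote the modified Bessel functions. The addition formula for $K_0$ \cite[\S11.3]{W} then gives
\[
\hat v(p,x)=\frac1{2\pi}\int K_0(p|x-y|)\,\hat h(p,y)\,dy=0\qquad\text{for }|x|>M+1 .
\]
So $\pa_tu_0=0$ for $t\ge1$ and $r>M+1$. Since $\Omega$ is connected, Holmgren's theorem gives $\pa_tu_0=0$ on all of $\Omega$ for large $t$. For such $t$, $u_0(t,\cdot)$ is harmonic and has bounded support, so it is zero. By energy conservation $(\phi_0,\psi_0)=(0,0)$, contrary to \eqref{D1}. \qed

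\appendix
\section{A local blow-up theorem}

Stability of ODE blow-up is known for power nonlinearities \cite{MZ,O} and for several equations with quadratic derivative terms \cite{Sp,Go,LR}. As in \cite{MZ,O}, we modulate along a family of explicit solutions. We need only the fact that blow-up occurs, and this has a short proof by iteration over scales. Put
\[
\cG_0(p)=\tfrac12(p_0-p_1)^3,\qquad\mathbf e=(1,0,0),\qquad\mathcal K=\{0\le t\le2,\ |x|\le2-t\}.
\]

\begin{theorem}\label{blow}
There is $\delta_0>0$ with the following property. If $\cG$ is a cubic form whose coefficients are within $\delta_0$ of those of $\cG_0$, then no solution $u\in C^\infty(\mathcal K)$ of $\Box u=\cG(\pa u)$ satisfies $\|\pa u(0)-\mathbf e\|_{H^5(B_2)}\le\delta_0$.
\end{theorem}

\begin{proof}
We work with the system \eqref{sys}, with $\cG$ in place of $G$.

\emph{Step 1: plane waves.} For $k\in\R^2$ near $0$ and $\cG$ near $\cG_0$, the implicit function theorem gives a smooth solution $\xi_0=\xi_0(k,\cG)$, near $1$, of
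\[
\xi_0^2-|k|^2=2\cG(\xi_0,k).
\]
At $(k,\cG)=(0,\cG_0)$ we have $\xi_0=1$ and $\nabla_k\xi_0=(3,0)$. The functions
\[
Y_{c,k}=(\xi_0,k)\,(c-\xi_0t-k\cdot x)^{-1/2}
\]
solve the system. Put $\rho=1-t$. For $(c,k,\cG)=(1,0,\cG_0)$ we get $Y^0=\rho^{-1/2}\mathbf e$. At this point, the derivative of $Y_{c,k}$ in the direction $(\dot c,\dot k)$ is
\begin{equation}\label{Ydot}
\dot Y=\Bigl(\tfrac12\rho^{-3/2}(3\dot k_1-\dot c+\dot k\cdot x)+\tfrac32\rho^{-1/2}\dot k_1,\ \rho^{-1/2}\dot k\Bigr).
\end{equation}

\emph{Step 2: the linearized system.} The linearization at $Y^0$, for $z=(z_0,z')$ with $z'=(z_1,z_2)$, is
\begin{equation}\label{linz}
\pa_t(\rho^{3/2}z_0)=\rho^{3/2}\operatorname{div}z'-\tfrac32\rho^{1/2}z_1,\qquad\pa_tz'=\nabla z_0 .
\end{equation}
Consider it on $[0,1)\times\R^2$, with $\|z(0)\|_{H^5}\le1$. The first equation is $\pa_tz_0=\operatorname{div}z'+\frac3{2\rho}(z_0-z_1)$. Since $3/\sqrt2<9/4$, the energy inequality gives $\|z\|_{H^5}\le\rho^{-9/4}$.

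We now integrate the two equations of \eqref{linz} alternately. First, $z'=O(\rho^{-5/4})$ in $H^4$. The right-hand side of the first equation is then $O(\rho^{-3/4})$ in $H^4$. So $\rho^{3/2}z_0$ is bounded in $H^4$ and has a limit $h\in H^4$ as $t\to1$. Next, $z'=O(\rho^{-1/2})$ in $H^3$, and hence $z_0=\rho^{-3/2}h+O(\rho^{-1/2})$ in $H^3$. One more round gives, in $H^2\subset L^\infty$,
\[
z'=2\rho^{-1/2}\nabla h+O(1),\qquad z_0=\rho^{-3/2}h+3\rho^{-1/2}\pa_1h+O(1).
\]
Put $\dot k=2\nabla h(0)$ and $\dot c=3\dot k_1-2h(0)$. Since $\|h\|_{C^2}\lesssim1$, comparison with \eqref{Ydot} gives $|z-\dot Y|\lesssim1$ for $|x|\le3\rho$. As $\dot Y$ is affine in $x$, the fifth derivatives of $x\mapsto(z-\dot Y)(t,\rho x)$ are $O(\rho^{4-9/4})$ in $L^2$. By linearity, for general data,
\begin{equation}\label{contr}
|\dot c|+|\dot k|+\|(z-\dot Y)(1-\rho,\rho\,\cdot)\|_{H^5(B_3)}\le C\|z(0)\|_{H^5},
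\end{equation}
with $C$ independent of $\rho\in(0,1/4]$.

\emph{Step 3: one change of scale.} Fix $\rho\in(0,1/4]$, to be chosen below, and put $\bar t=1-\rho$. Let $W\in C^\infty(\mathcal K)$ solve the system. Put
\[
d=\|W(0)-Y_{1,k}(0)\|_{H^5(B_2)},\qquad\sigma=d+|k|+|\cG-\cG_0|,
\]
and assume that $\sigma$ is small, depending on $\rho$. Let $z$ solve \eqref{linz} with data given by a bounded extension of $W(0)-Y_{1,k}(0)$ to $H^5(\R^2)$. Let $\dot c,\dot k=O(d)$ be given by \eqref{contr}.

On $\mathcal K\cap\{t\le\bar t\}$, the function $Y_{1,k}$ is smooth and lies within $C_\rho\sigma$ of $Y^0$ in $C^5$. We use the energy inequality on the discs $B_{2-t}$, on which $H^5$ is an algebra. It gives first $\|W-Y_{1,k}\|_{H^5}\le C_\rho d$, and then $\|W-Y_{1,k}-z\|_{H^5}\le C_\rho\sigma d$. By Taylor's formula, also
\[
\|Y_{1+\dot c,k+\dot k}-Y_{1,k}-\dot Y\|_{H^5}\le C_\rho\sigma d .
\]

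Let $\rho'=1+\dot c-\xi_0(k+\dot k,\cG)\,\bar t$, which lies in $[\rho/2,3\rho/2]$. Define
\[
\widetilde W(t,x)=\rho'^{1/2}\,W(\bar t+\rho't,\rho'x).
\]
This is again a smooth solution on $\mathcal K$, because $\bar t+2\rho'\le2$. The same rescaling takes $Y_{1+\dot c,k+\dot k}$ to $Y_{1,k+\dot k}$. By \eqref{contr},
\[
\|\widetilde W(0)-Y_{1,k+\dot k}(0)\|_{H^5(B_2)}\le(C\rho^{1/2}+C_\rho\sigma)\,d\le d/2,
\]
if we choose first $\rho$ and then $\sigma$ small.

\emph{Step 4: iteration.} Suppose that $u$ is a solution as in the statement. Start from $W=\pa u$ and $k=0$, so that $d\lesssim\delta_0$. Each application of Step 3 halves $d$ and changes $k$ by $O(d)$. So $\sigma$ stays $O(\delta_0)$, and for small $\delta_0$ the step can be repeated indefinitely. Every rescaled solution has modulus at least $1/2$ at the origin. Hence there are points $(t_n,0)\in\mathcal K$ with
\[
|\pa u(t_n,0)|\ge\tfrac12(3\rho/2)^{-n/2}\to\infty .
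\]
This is impossible, since $\mathcal K$ is compact.
\end{proof}

\end{document}
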